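\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\BF{\mathbf{F}}
\def\SK{\mathrm{SK}}
\def\CO{\mathrm{CO}}
\def\CI{\mathrm{CI}}
\def\TC{\mathrm{TC}}

\title{The Public Communication Needed for Secret Key Generation\\ in Networks of Noisy Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much public communication is needed to generate a secret key (SK) in the multiterminal source model. The tradeoff between key rate and communication rate has been characterized for two terminals, and for any number of terminals that share independent noiseless random variables. We determine it for the general pairwise independent network (PIN) model, in which each link of a network carries an arbitrary pair of correlated random variables. In fact, we obtain the whole region of achievable key rates and individual communication rates, with unrestricted interaction, and with helpers and noiseless hyperedges allowed. The result is a separation theorem: it is optimal to generate a key on each link in isolation, and then to combine these keys in one non-interactive round. The converse rests on a decomposition of an arbitrary multiterminal protocol into two-terminal protocols, one per link, that is valid for all cuts at once. When there are no helpers or hyperedges, the minimum total rate is the value of a convex program over the spanning tree polytope. We also prove that the lower bound of Mukherjee, Kashyap and Sankarasubramaniam on the communication needed to achieve SK capacity is tight for Type $\cS$ PIN models on graphs, and for Type $\cS$ Markov trees. The latter include all stationary Markov chains.
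\end{abstract}

\section{Introduction}\label{sec:intro}

Two terminals that observe correlated sources can agree on a secret key (SK) by talking in public, as was shown by Maurer \cite{Maurer93} and by Ahlswede and Csisz\'ar \cite{AC93}. Csisz\'ar and Narayan \cite{CN04} found the largest key rate, the SK capacity, for any number of terminals. Their scheme lets the terminals learn all of one another's observations, which can be very wasteful, and they asked how little communication would suffice \cite[Section~VI]{CN04}.

Mukherjee, Kashyap and Sankarasubramaniam \cite{MKS16} gave a lower bound on this minimum rate, $R_{\SK}$, and evaluated $R_{\SK}$ for a class of noiseless networks. They left open whether their bound is tight. They also posed two larger problems: to find the region of individual communication rates, and to find the communication needed at key rates below capacity.

Exact answers to such questions have come from two directions. For two terminals, the source may be arbitrary \cite{Tyagi13,LCV17}. For many terminals, the source is made of independent variables, each seen \emph{without noise} by some of the terminals \cite{CMKZ19,Chan19}. The pairwise independent network (PIN) model, as introduced in \cite{YR07,NYBNR10}, has both difficulties at once. Each link of a network carries a pair of correlated variables, such as the two measurements of a reciprocal wireless channel, and different links are independent. In this paper, we solve both of the larger problems for this model.

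\subsection{Our Contributions}\label{sec:contrib}

There is a natural scheme for a PIN model. The two ends of each link first generate a pairwise key, and the network then turns the pairwise keys into a group key. When communication is free, this scheme achieves SK capacity \cite{NYBNR10}. When communication is counted, a protocol has many other options. A terminal can code across its links, or use one link to encrypt messages about another. Third parties can relay messages. A noisy link can even supply oblivious transfer, which a shared key cannot.

Our main result, Theorem~\ref{th:main}, says that none of this helps. Every achievable tuple of key rate and individual communication rates is achieved by the two-step scheme. The multiterminal rate region is therefore an explicit linear combination of the two-terminal regions of the links, and those regions were characterized by Liu, Cuff and Verd\'u \cite{LCV17}. The theorem allows helpers and noiseless hyperedges, and places no limit on the number of rounds.

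The difficulty is in the converse. For any one cut of the network, a two-terminal bound can be had by merging the terminals on each side. But different cuts then attribute different shares of the communication to a given link, and the resulting bounds do not combine. Theorem~\ref{th:decomp} assigns to each link a single two-terminal operating point that is consistent with all cuts.

For $m$ terminals on a graph, with no helpers, the main theorem gives the minimum total rate at key rate $\kappa$ as
\[
R(\kappa)=(m-2)\kappa+\min_{y\in\cT}\sum_{e}R_e(\kappa y_e),
\]
where $\cT$ is the spanning tree polytope and $R_e$ is the two-terminal cost of link $e$ (Theorem~\ref{th:total}). This yields closed forms in cases where the known single-letter lower bound is off by an unbounded factor (Example~\ref{ex:bss}). It also shows that the bound of \cite{MKS16} is tight for PIN models on graphs that satisfy the ``Type $\cS$'' condition of that paper.

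Finally, we treat Markov chains, which \cite{MKS16} names as a simple model for which the bound is hard to evaluate. Here the links are not independent. For Type $\cS$ Markov trees, we show that the bound is tight, and we reduce it to an optimization over protocols that act on a single sample (Theorem~\ref{th:markov}).

We do not determine $R_{\SK}$ for arbitrary sources. Also, our formulas inherit from the two-terminal theory an unbounded number of auxiliary random variables.

\subsection{Related work}\label{sec:rel}

Tyagi \cite{Tyagi13} expressed the two-terminal $R_{\SK}$ in terms of interactive common information, and \cite{LCV17} extended this to the full rate region. For noiseless sources, Courtade and Halford \cite{CH16} studied linear one-shot protocols. Chan, Mukherjee, Kashyap and Zhou gave conditions under which omniscience is optimal \cite{CMKZ18}, and found the total-rate tradeoff for noiseless graphs \cite{CMKZ19}.

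The closest earlier work is that of Chan \cite{Chan19}, who found the total-rate tradeoff for all noiseless hypergraphical sources, with helpers. His outer bound covers individual rates, and the noiseless case of Theorem~\ref{th:main} follows readily from it. We borrow from it the plan of applying cut-set bounds to the transcript and splitting them over the edges. However, the auxiliary variable in that bound may be an arbitrary random function of the whole source. It forgets that the transcript came from a protocol, and so it is loose even for one noisy link. Our decomposition keeps this information. It relies on revealing some variables publicly and sampling others privately, an idea that goes back to Kaspi \cite{Kaspi85} and is standard in two-party information complexity \cite{BR14}. What is new is a choice of revealed variables that serves every cut of a network.

\subsection{Organization}\label{sec:org}

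Section~\ref{sec:prelim} sets up the model and collects the known results that we use. The decomposition is proved in Section~\ref{sec:decomp} and the main theorem in Section~\ref{sec:region}. Section~\ref{sec:total} evaluates the minimum total rate, and Section~\ref{sec:markov} deals with Markov trees. Section~\ref{sec:conc} lists open problems. Three standard coding lemmas are stated in Section~\ref{sec:prelim} and justified in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $\cM=\{1,\dots,m\}$. Terminal $i$ observes $n$ i.i.d.\ copies $X_i^n$ of a finite-valued variable $X_i$. For $B\subseteq\cM$, we write $X_B=(X_i:i\in B)$, and $r(B)=\sum_{i\in B}r_i$ for a vector $r$. Logarithms are binary. A set $A\subseteq\cM$ of \emph{active} terminals wants a key, and the other terminals are helpers. We assume that $|A|\ge2$ and $1\in A$.

A \emph{protocol} is a finite sequence of finite-valued public messages $F_1,F_2,\dots$, sent by terminals $i_1,i_2,\dots$. Each message is a function of the sender's observations and the earlier messages. The number of messages may depend on $n$. In a \emph{randomized} protocol, each terminal may also use independent private randomness. The sequence of all messages is the \emph{transcript}. If terminal $i$ observes $V_i$, then the transcript $W$ of a randomized protocol satisfies
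\begin{equation}\label{eq:rect}
\Pr[W=w\mid V_{\cM}=v_{\cM}]=\prod_{i\in\cM}\chi_i(w,v_i)
\end{equation}
for some functions $\chi_i$. To see this, group the conditional probabilities of the messages by sender.

\begin{definition}
A non-negative tuple $(\kappa,R_1,\dots,R_m)$ is \emph{achievable} if, for every $\epsilon>0$ and all large $n$, there are a protocol with transcript $\BF$ and a function $K$ of $X_{\cM}^n$ with the following properties. The messages of terminal $i$ together take at most $2^{n(R_i+\epsilon)}$ values. Each $i\in A$ computes an estimate $K_i$ from $(X_i^n,\BF)$, and all estimates equal $K$ with probability at least $1-\epsilon$. Finally, $I(K;\BF)\le\epsilon$ and $H(K)\ge n(\kappa-\epsilon)$.
\end{definition}

The set $\cR$ of achievable tuples is closed, and it is convex by time sharing. Let $R(\kappa)$ be the least $\sum_iR_i$ in $\cR$ at key rate $\kappa$, with $R(\kappa)=\infty$ above the SK capacity $C$. Then $R_{\SK}=R(C)$. In \cite{MKS16}, the total rate is measured by the range of the whole transcript. This makes no difference below, since our converses bound $H(\BF)$.

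\begin{definition}
A \emph{PIN model} is a source made of mutually independent components, indexed by a finite set $\cE$. Each component is of one of two kinds.
\begin{itemize}
\item A \emph{link} $e$ joins two distinct terminals $u,v$. They observe $Y_{e,u}$ and $Y_{e,v}$ respectively, and this pair has an arbitrary joint distribution.
\item A \emph{hyperedge} $e$ is a non-empty set of terminals, all of which observe the same variable $Y_e$.
\end{itemize}
The variable $X_i$ consists of everything that terminal $i$ observes. We write $\cE[B]$ for the set of components whose terminals all lie in $B$.
\end{definition}

For a pair $(S,T)$, let $\cR(S,T)$ be the region $\cR$ of the two-terminal source $(S,T)$. It is known exactly.

\begin{proposition}[{\cite[Theorem~1]{LCV17}}]\label{prop:two}
$\cR(S,T)$ is the closure of the set of triples $(x,c,c')$ such that
\[
0\le x\le I(U;S)-I(U;S|T),\qquad c\ge I(U;S|T),\qquad c'\ge I(U;T|S)
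\]
for the transcript $U$ of some randomized protocol on one sample of $(S,T)$.
\end{proposition}

The theorem in \cite{LCV17} is written with sums over rounds, which telescope to the above. Its conventions on randomization and secrecy differ from ours, and the Appendix explains why the region is the same. Note that $\frac1n\cR(S^n,T^n)\subseteq\cR(S,T)$, since a scheme for blocks is a scheme for the source.

When $A=\cM$, we use some notions from \cite{MKS16}. Put $\TC(X_{\cM})=\sum_iH(X_i)-H(X_{\cM})$, and define $\TC(X_{\cM}|W)$ similarly. The source is \emph{Type $\cS$} if $C=\TC(X_{\cM})/(m-1)$. The \emph{interactive common information} $\CI$ of \cite{MKS16} satisfies
\begin{equation}\label{eq:mks}
R_{\SK}\ge\CI-C
\end{equation}
by \cite[Theorem~2]{MKS16}. We need only one other fact about $\CI$. For a Type $\cS$ source and any $\epsilon>0$, there are an $n$ and a transcript $W$ of a protocol on $X_{\cM}^n$ such that
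\begin{equation}\label{eq:ci}
H(W)\le n(\CI+\epsilon),\qquad \TC(X_{\cM}^n|W)\le n\epsilon .
\end{equation}
Indeed, by definition, $\CI$ is approached by pairs $(\BF,J)$ that have these properties, where $J$ is recoverable by all terminals. Let terminal~1 announce its estimate of $J$, and apply Fano's inequality.

Our schemes are built from three standard lemmas.

\begin{lemma}[Privacy amplification]\label{lem:key}
Suppose that for every $\epsilon>0$ there are arbitrarily large $n$ and protocols with rates at most $R_i+\epsilon$, after which the active terminals compute variables $J_i$ that all agree with probability at least $1-\epsilon$ and satisfy $H(J_1|\BF)\ge n(\kappa-\epsilon)$. Then $(\kappa,R_1,\dots,R_m)$ is achievable, with a nearly uniform key of at most $\kappa$ bits per sample.
\end{lemma}

\begin{lemma}[Data exchange]\label{lem:hash}
Let $\cE$ index some non-empty sets of terminals, and let $x,r\ge0$ satisfy $r(B)\ge x(\cE[B])$ for all $B\not\supseteq A$. Suppose that the terminals of each $e\in\cE$ share a string of at most $n(x_e+o(1))$ bits. The strings may have any joint distribution. Then one message of $n(r_i+o(1))$ bits from each terminal $i$ lets every active terminal recover all the strings, with error probability $o(1)$.
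\end{lemma}

\begin{lemma}[Wyner--Ziv coding]\label{lem:wz}
Let $U=(U_1,\dots,U_q)$ be the transcript of a randomized protocol on one sample of a source $X_{\cM}$, with senders $i_1,\dots,i_q$. Put $a_{jk}=I(U_j;X_k|U^{j-1})$. For all large $n$, there are strings $D_j$ of $n(a_{ji_j}+o(1))$ bits, each a function of $X_{i_j}^n$ and $D_1,\dots,D_{j-1}$, such that:
\begin{enumerate}
\item[(a)] with probability $1-o(1)$, each terminal $k$ can recover $D_j$ from $X_k^n$, the earlier strings, and the prefix of $D_j$ that omits the last $n(a_{jk}-o(1))$ bits;
\item[(b)] $H(D_1,\dots,D_q)\ge n(I(U;X_{\cM})-o(1))$.
\end{enumerate}
\end{lemma}

\section{Decomposing a Protocol into Links}\label{sec:decomp}

An \emph{allocation} for a PIN model is a choice of
\[
(x_e,c_{e,u},c_{e,v})\in\cR(Y_{e,u},Y_{e,v})\ \text{ for each link $e=\{u,v\}$},\qquad x_e\in[0,H(Y_e)]\ \text{ for each hyperedge $e$}.
\]
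We write $c_i$ for the sum of $c_{e,i}$ over the links at terminal $i$. Thus $x_e$ is the rate of a key generated on component $e$, and $c_i$ is what terminal $i$ spends on generating these keys. The set of allocations is closed and convex.

The next theorem says that, across every cut, any transcript carries at least as much new information as the messages and keys of some allocation would, while its total information is the same.

\begin{theorem}\label{th:decomp}
Let $W$ be the transcript of a randomized protocol on $n$ samples of a PIN model. There is an allocation such that
\begin{equation}\label{eq:decomp}
\tfrac1n I(W;X_{\cM}^n|X_{B^c}^n)\ \ge\ c(B)+x(\cE[B])\qquad\text{for all }B\subseteq\cM,
\end{equation}
with equality for $B=\cM$.
\end{theorem}

We prove this by removing one component at a time. The following lemma removes a link, and it assumes nothing about the rest of the source.

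\begin{lemma}\label{lem:link}
Let $(S,T)$ be independent of $Z_{\cM}$. Let two terminals $u\ne v$ observe $V_u=(S,Z_u)$ and $V_v=(T,Z_v)$, and let $V_i=Z_i$ for all other $i$. For the transcript $W$ of any randomized protocol on $V_{\cM}$, there is a triple $(x,c,c')\in\cR(S,T)$ such that, for all $B\subseteq\cM$,
\begin{equation}\label{eq:link}
I(W;V_{\cM}|V_{B^c})\ \ge\ I(W;Z_{\cM}|Z_{B^c},S)+c\,\mathbf 1\{u\in B\}+c'\,\mathbf 1\{v\in B\}+x\,\mathbf 1\{u,v\in B\},
\end{equation}
with equality for $B=\cM$.
\end{lemma}

\begin{IEEEproof}
We first build a two-terminal protocol on $(S,T)$. The holder of $S$ draws $Z_{\cM}$ from its distribution and announces $Z_v$. The holder of $T$ then plays terminal $v$, and the holder of $S$ plays all the other terminals. The transcript is $U=(Z_v,W)$. Define
\[
\alpha=I(W;S),\qquad \beta=I(U;T|S),\qquad \gamma=I(U;S|T),
\]
and set
\[
c=\min\{\alpha,\gamma\},\qquad c'=\beta,\qquad x=\alpha-c .
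\]
If $\alpha\ge\gamma$, then $0\le x\le I(U;S)-I(U;S|T)$, and $(x,c,c')\in\cR(S,T)$ by Proposition~\ref{prop:two}. If $\alpha<\gamma$, then $x=0$, and membership is trivial.

By \eqref{eq:rect}, the joint probability of $(s,t,z_{\cM},w)$ depends on $t$ only through the factor $P_{ST}(s,t)\chi_v(w,t,z_v)$. Hence $T$ and $Z_{\cM}$ are conditionally independent given $(S,Z_v,W)$. It follows that, for every set $Q$ containing $v$,
\begin{equation}\label{eq:beta}
I(W;T|S,Z_Q)=H(T|S)-H(T|S,Z_v,W)=\beta .
\end{equation}
Since conditioning reduces entropy, the same sets $Q$ satisfy
\begin{equation}\label{eq:gamma}
I(W;S|T,Z_Q)=H(S|T)-H(S|T,Z_Q,W)\ge\gamma .
\end{equation}

Now fix $B$, and write $Q=B^c$ and $g=I(W;Z_{\cM}|Z_Q,S)$. Expanding first $Z_{\cM}$ and then $T$, and using \eqref{eq:beta} for the set $\cM$, we get
\begin{equation}\label{eq:chain}
I(W;T,Z_{\cM}|S,Z_Q)=g+\beta .
\end{equation}
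If $v\in Q$, then subtracting \eqref{eq:beta} from \eqref{eq:chain} gives
\begin{equation}\label{eq:both}
I(W;Z_{\cM}|S,T,Z_Q)=g .
\end{equation}
There are four cases for the left-hand side of \eqref{eq:link}.

\emph{Case I: $u,v\in Q$.} It equals $g$, by \eqref{eq:both}.

\emph{Case II: $u\in Q$, $v\in B$.} It equals $g+\beta=g+c'$, by \eqref{eq:chain}.

\emph{Case III: $u\in B$, $v\in Q$.} By \eqref{eq:gamma} and \eqref{eq:both}, it equals
\[
I(W;S|T,Z_Q)+I(W;Z_{\cM}|S,T,Z_Q)\ \ge\ \gamma+g\ \ge\ g+c .
\]

\emph{Case IV: $u,v\in B$.} By \eqref{eq:chain}, it equals $I(W;S|Z_Q)+g+\beta$. As $S$ is independent of $Z_Q$, we have $I(W;S|Z_Q)\ge\alpha$, with equality if $Q=\emptyset$. Since $\alpha+\beta=c+c'+x$, this proves \eqref{eq:link} and the assertion about equality.
\end{IEEEproof}

The choice to announce exactly $Z_v$ matters. It is enough to let terminal $v$ be played by the holder of $T$. Announcing more would break \eqref{eq:gamma} for $Q=\{v\}$.

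\begin{IEEEproof}[Proof of Theorem~\ref{th:decomp}]
We use induction on $|\cE|$. If there are no components, both sides of \eqref{eq:decomp} vanish. Otherwise, pick $e\in\cE$, and let $Z_i$ be the $n$ samples that terminal $i$ has from the other components.

If $e=\{u,v\}$ is a link, put $S=Y_{e,u}^n$ and $T=Y_{e,v}^n$. Take the triple given by Lemma~\ref{lem:link}, divided by $n$, as $(x_e,c_{e,u},c_{e,v})$. It lies in $\cR(Y_{e,u},Y_{e,v})$.

If $e$ is a hyperedge, put $S=Y_e^n$ and $x_e=\frac1nI(W;S)\le H(Y_e)$. If $e\not\subseteq B$, then $I(W;X_{\cM}^n|X_{B^c}^n)=I(W;Z_{\cM}|Z_{B^c},S)$. If $e\subseteq B$, there is an additional term $I(W;S|Z_{B^c})\ge nx_e$, with equality for $B=\cM$.

In both cases, $\frac1nI(W;X_{\cM}^n|X_{B^c}^n)$ is at least the contribution of $e$ to the right-hand side of \eqref{eq:decomp} plus $\frac1nI(W;Z_{\cM}|Z_{B^c},S)$, with equality for $B=\cM$.

Now condition on $S=s$. The distribution of $Z_{\cM}$ is unchanged. In the case of a link, $T$ is independent of $Z_{\cM}$ and is used only by terminal $v$, so it acts as private randomness. Thus, given $S=s$, the variable $W$ is the transcript of a randomized protocol on the model without $e$. The induction hypothesis gives an allocation on $\cE\setminus\{e\}$ for each $s$. The average of these over $s$ is again an allocation, and it accounts for the term $\frac1nI(W;Z_{\cM}|Z_{B^c},S)$.
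\end{IEEEproof}

\section{The Rate Region of the PIN Model}\label{sec:region}

We can now prove our main result.

\begin{theorem}\label{th:main}
For a PIN model with any active set $A$, a non-negative tuple $(\kappa,R_1,\dots,R_m)$ is achievable if and only if there are an allocation and a vector $r\ge0$ such that
\begin{align}
R_i&\ge c_i+r_i &&\text{for all }i\in\cM,\label{eq:m1}\\
r(B)&\ge x(\cE[B]) &&\text{for all }B\not\supseteq A,\label{eq:m2}\\
\kappa&\le x(\cE)-r(\cM).\label{eq:m3}
\end{align}
Every achievable tuple is attained by generating keys separately on the components and then sending one non-interactive message from each terminal, up to messages of vanishing rate that correct disagreements.
\end{theorem}

\begin{IEEEproof}
\emph{Converse.} Take a scheme for the given tuple with parameter $\epsilon$. Let $W=(\BF,K_1)$. This is the transcript of the protocol in which terminal~1 finishes by announcing its key. Put
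\[
\rho_i=\frac1n\sum_{j:\,i_j=i}H(F_j|F^{j-1}).
\]
Then $\rho_i\le R_i+\epsilon$ and $H(\BF)=n\rho(\cM)$. Below, $\delta>0$ is a quantity that tends to $0$ as $\epsilon\to0$ and $n\to\infty$. All keys are functions of $X_{\cM}^n$, so Fano's inequality bounds $H(K|K_1)$ and $H(K_1|K_k)$, for $k\in A$, by $n$ times such a quantity. Hence
\begin{equation}\label{eq:HW}
H(W)\ge H(\BF)+H(K)-I(K;\BF)-H(K|K_1)\ge n\bigl(\rho(\cM)+\kappa-\delta\bigr).
\end{equation}
If $B\not\supseteq A$, choose $k\in A\setminus B$. Given $X_{B^c}^n$, each message from $B^c$ is determined by the earlier messages, and $K_k$ is determined by $\BF$. Therefore
\begin{equation}\label{eq:cut}
H(W|X_{B^c}^n)\le n\rho(B)+H(K_1|K_k)\le n\bigl(\rho(B)+\delta\bigr).
\end{equation}
Apply Theorem~\ref{th:decomp} to $W$, which is a function of $X_{\cM}^n$. With \eqref{eq:HW} and \eqref{eq:cut}, it gives an allocation for which
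\[
c(\cM)+x(\cE)\ge\rho(\cM)+\kappa-\delta,\qquad c(B)+x(\cE[B])\le\rho(B)+\delta\quad\text{for }B\not\supseteq A .
\]
Set $r_i=\rho_i+\delta-c_i$. No singleton contains $A$, so the second inequality with $B=\{i\}$ shows that $r_i\ge0$. It also gives \eqref{eq:m2}. Conditions \eqref{eq:m1} and \eqref{eq:m3} hold up to errors of $\epsilon+\delta$ and $(m+1)\delta$. All the quantities are bounded and the set of allocations is closed, so a convergent subsequence gives an exact solution.

\emph{Achievability.} On each link $e$, run a two-terminal scheme for $(x_e,c_{e,u},c_{e,v})$. By Lemma~\ref{lem:key}, we may take its key to have at most $nx_e$ bits. On each hyperedge $e$, extract a nearly uniform string of $n(x_e-o(1))$ bits from $Y_e^n$, with no communication. Let $J$ be the collection of all these strings, and let $\BF'$ be the communication so far. The components are independent, so $H(J|\BF')\ge n(x(\cE)-o(1))$.

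By \eqref{eq:m2} and Lemma~\ref{lem:hash}, further messages $\BF''$ of rates $r_i+o(1)$ let all active terminals recover $J$ with probability $1-o(1)$. We have
\[
H(J|\BF',\BF'')\ge n\bigl(x(\cE)-r(\cM)-o(1)\bigr)\ge n(\kappa-o(1)).
\]
By Fano's inequality, the same holds for terminal~1's estimate of $J$. Lemma~\ref{lem:key} completes the proof.
\end{IEEEproof}

The converse used only $I(K;\BF)=o(n)$, so weak secrecy gives the same region. Private randomness of any finite rate does not enlarge the region either. It can be modelled as a link with one constant end, and such a link has $x_e=0$.

\section{The Minimum Total Rate}\label{sec:total}

In this section, $A=\cM$, there are no hyperedges, and the links form a connected multigraph. For a link $e=\{u,v\}$, let $I_e=I(Y_{e,u};Y_{e,v})$, which we assume to be positive. Let $R_e(\cdot)$ be the function $R(\cdot)$ of that link alone. It is convex, non-decreasing and lower semicontinuous. It vanishes at $0$ and is finite exactly on $[0,I_e]$.

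Let $\cT$ be the convex hull of the indicator vectors of spanning trees. For a partition $\cP$ of $\cM$, let $\partial\cP$ be the set of links that join different cells. We use the fractional form of the theorem of Tutte and Nash-Williams \cite{Tutte61,NW61}: a vector $x\ge0$ dominates a point of $\kappa\cT$ if and only if $x(\partial\cP)\ge(|\cP|-1)\kappa$ for every $\cP$.

\begin{theorem}\label{th:total}
For every $\kappa\ge0$,
\begin{equation}\label{eq:total}
R(\kappa)=(m-2)\kappa+\min_{y\in\cT}\sum_{e\in\cE}R_e(\kappa y_e).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let an allocation and a vector $r$ satisfy \eqref{eq:m1}--\eqref{eq:m3}. Fix a partition $\cP$ with $p\ge2$ cells, and sum \eqref{eq:m2} over the complements of the cells. Each terminal is counted $p-1$ times. A link is counted $p-2$ times if it lies in $\partial\cP$, and $p-1$ times otherwise. Thus
\begin{equation}\label{eq:part}
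(p-1)\,r(\cM)\ge(p-1)\,x(\cE)-x(\partial\cP).
\end{equation}
With \eqref{eq:m3}, this gives $x(\partial\cP)\ge(p-1)\kappa$. Hence $x\ge\kappa y$ for some $y\in\cT$. For the partition into singletons, \eqref{eq:part} and \eqref{eq:m3} give
\[
(m-1)\,r(\cM)\ge(m-2)\,x(\cE)\ge(m-2)\bigl(r(\cM)+\kappa\bigr),
\]
so that $r(\cM)\ge(m-2)\kappa$. The total rate is at least $r(\cM)+\sum_eR_e(x_e)$. This proves the lower bound.

Conversely, given $y\in\cT$, take $x=\kappa y$ and $r_i=\sum_{e\ni i}x_e-\kappa$. Then $r(\cM)=(m-2)\kappa$, and \eqref{eq:m3} holds with equality. For $B\ne\cM$, every spanning tree has at least $|B|$ edges that meet $B$. Therefore
\[
r(B)=x(\cE[B])+x(\{e:e\cap B\ne\emptyset\})-\kappa|B|\ge x(\cE[B]).
\]
In particular, $r\ge0$. Operating each link at cost $R_e(x_e)$ gives the upper bound.
\end{IEEEproof}

For noiseless links, $R_e=0$ on $[0,I_e]$, and we recover the formula $R(\kappa)=(m-2)\kappa$ of \cite{CMKZ19}. For $m=2$ and one link, we recover the two-terminal tradeoff. Setting $\kappa=C$ gives $R_{\SK}$ for every PIN model on a graph. The formula simplifies at both ends of the range of $\kappa$. We begin with capacity.

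\begin{corollary}\label{cor:typeS}
Let $\CI_e=I_e+R_e(I_e)$. If the model is Type $\cS$, then
\[
\CI=\sum_e\CI_e\qquad\text{and}\qquad R_{\SK}=\sum_e\CI_e-C .
\]
In particular, the bound \eqref{eq:mks} is tight.
\end{corollary}

\begin{IEEEproof}
Here $\TC(X_{\cM})=\sum_eI_e=(m-1)C$. Every point of $C\cT$ has coordinate sum $(m-1)C$. So the only point with finite cost in \eqref{eq:total} has $Cy_e=I_e$ for all $e$. This gives the formula for $R_{\SK}$, and then \eqref{eq:mks} gives $\CI\le\sum_e\CI_e$.

For the reverse inequality, take $W$ as in \eqref{eq:ci}, and take the allocation of Theorem~\ref{th:decomp}. Using \eqref{eq:decomp} for $B=\cM$ and for the sets $B=\cM\setminus\{i\}$, we get
\begin{align*}
n\Bigl(\sum_eI_e-\epsilon\Bigr)&\le\TC(X_{\cM}^n)-\TC(X_{\cM}^n|W)\\
&=(m-1)I(W;X_{\cM}^n)-\sum_iI(W;X_{\cM}^n|X_i^n)\ \le\ n\,x(\cE).
\end{align*}
Since $x_e\le I_e$ for all $e$, it follows that $x_e\ge I_e-\epsilon$. Hence
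\[
\CI+\epsilon\ge\tfrac1nH(W)=x(\cE)+c(\cM)\ge\sum_e\bigl(x_e+R_e(x_e)\bigr).
\]
Let $\epsilon\to0$ and use lower semicontinuity.
\end{IEEEproof}

At low key rates, the best scheme uses a single minimum spanning tree.

\begin{corollary}\label{cor:low}
Let $\theta_e=\lim_{x\downarrow0}R_e(x)/x$. The least number of public bits per key bit is
\[
\lim_{\kappa\downarrow0}\frac{R(\kappa)}{\kappa}=m-2+\min_{\text{spanning trees }\tau}\ \sum_{e\in\tau}\theta_e .
\]
\end{corollary}

\begin{IEEEproof}
By convexity, $R_e(x)\ge\theta_ex$, and a linear function on $\cT$ is minimized at a tree. Taking $y$ to be that tree in \eqref{eq:total} attains the bound in the limit.
\end{IEEEproof}

\begin{example}\label{ex:bss}
Let each link $e$ be a binary symmetric source: two uniform bits that differ with probability $p_e\in(0,\frac12)$. Then $I_e=1-h(p_e)$, where $h$ is the binary entropy function. It is known that $\CI_e=1$ \cite{Tyagi13,LCV17} and that $1+\theta_e=(1-2p_e)^{-2}$ \cite{LCV17}. By Corollary~\ref{cor:low}, the least number of public bits per key bit is
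\[
\min_\tau\sum_{e\in\tau}(1-2p_e)^{-2}-1 .
\]
Now let all $p_e=p$, and let the graph be a cycle or a complete graph. The model is then Type $\cS$ (see \cite[Section~VI]{MKS16}), and Corollary~\ref{cor:typeS} gives
\[
R_{\SK}=|\cE|\Bigl(1-\frac{1-h(p)}{m-1}\Bigr).
\]
Omniscience costs $|\cE|\,h(p)$ more. The single-letter lower bound of \cite[Corollary~1]{Chan19} is at most $|\cE|\,C_W(p)-C$, where $C_W(p)$ is the Wyner common information \cite{Wyner75} of one link. This is seen by choosing its auxiliary variable to consist of Wyner's variables for the links. As $p\to\frac12$, that bound tends to $0$, whereas $R_{\SK}\to|\cE|$.
\end{example}

\section{Markov Trees}\label{sec:markov}

Let $A=\cM$. The source is a \emph{Markov tree} if its distribution is a product of non-negative functions $\psi_{kl}(x_k,x_l)$ over the edges $\{k,l\}$ of a tree on $\cM$. Its SK capacity is the least $I(X_k;X_l)$ over the edges \cite[Example~7]{CN04}, and $\TC(X_{\cM})$ is the sum of these quantities. So a Markov tree is Type $\cS$ exactly when $I(X_k;X_l)=C$ on every edge. This holds for every stationary Markov chain. Define
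\[
\Gamma=\lim_{\delta\downarrow0}\ \inf\bigl\{I(U;X_{\cM}):\TC(X_{\cM}|U)\le\delta\bigr\},
\]
where $U$ ranges over transcripts of randomized protocols on \emph{one} sample. The following theorem extends Tyagi's two-terminal characterization to these sources.

\begin{theorem}\label{th:markov}
For a Type $\cS$ Markov tree, $\CI=\Gamma$ and $R_{\SK}=\Gamma-C$.
\end{theorem}

By \eqref{eq:mks}, it is enough to prove that $\Gamma\le\CI$ and $R_{\SK}\le\Gamma-C$. These are the next two lemmas.

\begin{lemma}\label{lem:mconv}
$\Gamma\le\CI$.
\end{lemma}

\begin{IEEEproof}
Take $W$ as in \eqref{eq:ci}. Let $L$ and $L'$ be the two colour classes of the tree. Write $X_{\cM,t}$ for the $t$th sample, and $X^{<t}$ and $X^{>t}$ for the earlier and later samples. Put
\[
U_t=(X_L^{<t},X_{L'}^{>t},W).
\]
Given the variables of one colour class, those of the other class are independent. So, once $X_L^{<t}$ and $X_{L'}^{>t}$ have been drawn and announced, each terminal can privately draw its remaining samples other than the $t$th. Hence $U_t$ is the transcript of a randomized protocol on $X_{\cM,t}$. Choosing $t$ uniformly and announcing it gives a one-sample transcript $U$.

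Write $-i$ for $\cM\setminus\{i\}$. The variable $U_t$ contains $X_i^{<t}$ or $X_i^{>t}$, according to the colour of $i$, and no other sample of terminal $i$. The chain rule, in the corresponding order, gives
\begin{align*}
nH(X_i|U)&\le H(X_i^n|W),\\
nH(X_i|X_{-i},U)&\ge H(X_i^n|X_{-i}^n,W)\ge H(X_i^n|W)-n\epsilon .
\end{align*}
The last step uses $I(X_i^n;X_{-i}^n|W)\le\TC(X_{\cM}^n|W)$. Summing over $i$, we get
\[
H(X_{\cM}|U)\ge\sum_iH(X_i|X_{-i},U)\ge\frac1n\sum_iH(X_i^n|W)-m\epsilon .
\]
The term $\frac1n\sum_iH(X_i^n|W)$ is at least $\sum_iH(X_i|U)$, and it is also at least $\frac1nH(X_{\cM}^n|W)$. Thus $\TC(X_{\cM}|U)\le m\epsilon$, and $I(U;X_{\cM})\le\frac1nH(W)+m\epsilon\le\CI+(m+1)\epsilon$. Let $\epsilon\to0$.
\end{IEEEproof}

The obvious block version of a one-sample protocol sends each message at the rate needed by the worst-informed terminal. This wastes the side information of the others. We avoid the waste by cutting the messages into pieces, and coding jointly over pieces that belong to different blocks.

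\begin{lemma}\label{lem:mach}
$R_{\SK}\le\Gamma-C$.
\end{lemma}

\begin{IEEEproof}
Fix $0<\delta<C$ and a one-sample transcript $U=(U_1,\dots,U_q)$ with $\TC(X_{\cM}|U)\le\delta$. Let $a_{jk}$ and $D_j$ be as in Lemma~\ref{lem:wz}.

\emph{Step 1: pieces.} By \eqref{eq:rect}, the source remains a Markov tree given $U^{j-1}$, and $U_j$ then depends on it only through $X_{i_j}$. By data processing, $a_{jk}$ does not increase as $k$ moves away from $i_j$. So we can order the terminals as $k_1=i_j,k_2,\dots,k_m$ in such a way that $a_{jk_l}$ is non-increasing in $l$ and every set $\{k_1,\dots,k_l\}$ is connected.

Cut $D_j$ into $m$ consecutive pieces, so that the first $l-1$ pieces form the prefix needed by terminal $k_l$ in Lemma~\ref{lem:wz}(a). Give piece $l$ the \emph{support} $\{k_1,\dots,k_l\}$ and the \emph{weight} $a_{jk_l}-a_{jk_{l+1}}$, where $a_{jk_{m+1}}=0$. Its length is $n$ times its weight, up to $o(n)$. Every terminal in its support can compute it from that terminal's observations and the earlier pieces.

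Let $\cE$ index all $qm$ pieces in order, and let $x$ be the vector of weights. Then $x(\cE)=\sum_ja_{ji_j}=I(U;X_{\cM})$. Consider a tree edge $\{k,l\}$. If the sender of $U_j$ is on the side of $k$, then $U_j$ and $X_l$ are independent given $(X_k,U^{j-1})$, and so
\[
\min\{a_{jk},a_{jl}\}=a_{jl}=I(X_k;X_l|U^{j-1})-I(X_k;X_l|U^j).
\]
The other case is symmetric. Summing over $j$, we find that the pieces whose supports contain this edge have total weight
\begin{equation}\label{eq:edge}
I(X_k;X_l)-I(X_k;X_l|U)\ \ge\ \kappa:=C-\delta .
\end{equation}

\emph{Step 2: rates.} Root the tree at terminal~1. Each support is connected, so it has a unique \emph{top} vertex, the one closest to the root. Let $r_k$ be the total weight of the pieces with top $k$, reduced by $\kappa$ if $k=1$. Then $r(\cM)=x(\cE)-\kappa$, and $r\ge0$ by \eqref{eq:edge} for an edge at the root.

We claim that $r(B)\ge x(\cE[B])$ for all $B\ne\cM$. This is clear if $1\notin B$. If $1\in B$, follow a path from the root until it first leaves $B$, along an edge $\{k,l\}$. Every support containing this edge has its top in $B$ but is not contained in $B$. By \eqref{eq:edge}, these pieces have weight at least $\kappa$, which proves the claim.

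\emph{Step 3: the scheme.} Take $N$ independent blocks of $n$ samples each. At stage $s=1,\dots,N+qm-1$, deliver the $e$th piece of block $s-e+1$, simultaneously for all $e=1,\dots,qm$. If that block does not exist, use a string of zeros. The earlier pieces of the same block were delivered at earlier stages, so each current piece is known throughout its support. By Step~2 and Lemma~\ref{lem:hash}, a stage takes $n(r(\cM)+o(1))$ bits, and after it all terminals know all the current pieces.

For fixed $N$, the total error probability is $o(1)$. At the end, all terminals know all the strings of all $N$ blocks. These have entropy at least $Nn(x(\cE)-o(1))$, by Lemma~\ref{lem:wz}(b). The communication is $(N+qm-1)\,n\,(x(\cE)-\kappa+o(1))$ bits. Let $n\to\infty$ and then $N\to\infty$. Lemma~\ref{lem:key} shows that key rate $\kappa$ is achievable with total rate $I(U;X_{\cM})-\kappa$. Taking the infimum over $U$ gives $R(C-\delta)\le\Gamma-C+\delta$. Since $\cR$ is closed, the lemma follows as $\delta\to0$.
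\end{IEEEproof}

\section{Concluding remarks}\label{sec:conc}

We have shown that, in a PIN model, a noisy link is worth exactly the pairwise key that it can produce on its own, at the communication cost that it would incur on its own. This determines the whole rate region in terms of two-terminal quantities. Any future evaluation of a two-terminal region therefore carries over to networks through Theorem~\ref{th:main}.

Three questions seem natural. First, Lemma~\ref{lem:link} allows the rest of the source to be arbitrary, but Theorem~\ref{th:main} also needs the cut-set bounds to be achievable. Can an independent link be replaced by a pairwise key in \emph{every} source? Second, our treatment of Markov trees uses the near-independence that holds at capacity for Type $\cS$ sources. We do not know the tradeoff below capacity, or $R_{\SK}$ for other Markov trees. Third, does separation survive when an eavesdropper has a degraded view of each link?

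\appendix[Standard Coding Arguments]

\begin{IEEEproof}[Proof of Lemma~\ref{lem:key}]
Repeat the protocol on $N$ independent blocks. By Fano's inequality, $\max_{i\in A}H(J_1|J_i)\le n\delta$, where $\delta\to0$ with $\epsilon$ and $1/n$. So a Slepian--Wolf message of $2Nn\delta$ bits from terminal~1 lets all active terminals recover $J_1^N$.

Now use \cite[Lemma~B.3]{CN04}. Given i.i.d.\ copies of a pair $(J,F)$ and a function of $J^N$ with rate $R$, this lemma provides a function of $J^N$ with any rate below $H(J|F)-R$ that is uniform and independent of $F^N$ and of the given function, up to a divergence that is exponentially small in $N$. This is the required key. Lengths that are not multiples of $n$ are handled by discarding samples.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:hash}]
Let the strings have at most $n(x_e+\eta)$ bits. Terminal $i$ sends a uniformly random hash of its strings, of length $\lceil n(r_i+(|\cE|+1)\eta)\rceil$. Fix an active terminal $k$, and a wrong candidate for the collection of strings that agrees with what $k$ holds. Let $B$ be the set of terminals whose strings differ between the candidate and the truth. Then $B\neq\emptyset$ and $k\notin B$, and only strings in $\cE[B]$ can differ.

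There are at most $2^{n(x(\cE[B])+|\cE|\eta)}$ candidates with this set $B$. Each matches all the hashes with probability at most $2^{-n(r(B)+(|\cE|+1)\eta)}$. So the error probability is at most $m2^m2^{-n\eta}$ on average, and hence for some fixed choice of hash functions. Let $\eta\to0$ slowly.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:wz}]
This is the usual multi-round Wyner--Ziv construction; see \cite{Kaspi85} and \cite[Chapters~11 and~20]{ElK11}. For each value of the earlier strings, draw $2^{n(a_{ji_j}+\eta)}$ codewords from $P_{U_j|U^{j-1}}$ conditionally on the earlier codewords, and index them by binary strings. Terminal $i_j$ takes $D_j$ to be the index of the first codeword that is jointly typical with its observations and the earlier codewords. By the covering and Markov lemmas, the chosen codewords are jointly typical with $X_{\cM}^n$ with high probability.

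A prefix that omits $n(a_{jk}-\eta)^+$ bits leaves $2^{n(a_{jk}-\eta)^+}$ candidates. Terminal $k$ resolves these by the packing lemma, which gives (a). Fix a good codebook. Joint typicality implies $H(X_{\cM}^n|D_1,\dots,D_q)\le n(H(X_{\cM}|U)+o(1))$, which gives (b). Let $\eta\to0$ slowly.
\end{IEEEproof}

Finally, we check that Proposition~\ref{prop:two} holds with our conventions. Apply Lemma~\ref{lem:wz} with $m=2$, and let each sender transmit the prefix needed by the other terminal. The rates are $I(U;S|T)$ and $I(U;T|S)$. Given the communication, the strings retain an entropy rate of at least
\[
I(U;S,T)-I(U;S|T)-I(U;T|S)=I(U;S)-I(U;S|T).
\]
Lemma~\ref{lem:key} then gives achievability with strong secrecy and without private randomness. In the other direction, Lemma~\ref{lem:key} makes the key of any achievable triple nearly uniform, so the converse of \cite{LCV17} applies.

\end{document}
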